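\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newcommand{\supp}{\operatorname{supp}}

\title{Non-Wasteful EFXM Allocations for Any Number of Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study fair division with subjective divisibility, where a good can be divisible for one agent and indivisible for another.
In this model the fairness notions EFM and EFXM are incompatible with non-wastefulness, the requirement that nobody receives a piece that is worthless to them.
Bei, Liu, and Lu proved that for two agents it suffices to discard one good, and asked whether an almost complete allocation of this kind exists for more agents; the question was open already for three agents and for the weaker notion EFM.
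We answer it affirmatively.
For every $n\ge2$ there is a non-wasteful EFXM allocation in which all but at most $2n-3$ goods are fully allocated, and the bound improves to $n-1$ when all values are positive.
We complement this with instances in which $\lfloor n/2\rfloor$ goods are lost, so the worst-case loss is $\Theta(n)$.
For indivisible goods and monotone valuations, we also show that there is always an orientation that is envy-free up to any relevant good and leaves at most $n-1$ goods unallocated.
\end{abstract}

\section{Introduction}

Fair division traditionally treats two kinds of goods.
If the goods are \emph{divisible}, then we can ask for envy-freeness.
If they are \emph{indivisible}, then we settle for a relaxation such as EF1 or EFX, where envy has to vanish after the removal of some good, respectively of any good, from the envied bundle \citep{Lipton04,Budish11,Caragiannis19}.
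When both kinds are present, EFM and EFXM combine these demands: a bundle that contains something divisible must not be envied at all, and every other bundle is subject to EF1, respectively to EFX \citep{Bei21,Nishimura23}.

However, the agents need not agree on which goods are divisible.
Half of a time slot is worth something to a student club and nothing to a lecturer who has to hold an exam in it.
\citet{BLL23} called this \emph{subjective divisibility}.
Here fairness alone is a trivial goal, since cutting every good into $n$ equal pieces is envy-free, even if it ruins every good for everybody.
Hence they require in addition that the allocation is \emph{non-wasteful}: every piece must have positive value to the agent who gets it.

They showed that this mild requirement clashes with EFM.
To see why, consider two agents and three goods $a,b_1,b_2$.
Agent $i$ values $a$ at $5$, $b_i$ at $2$, and the remaining good at $4$, and the only good that is divisible for $i$ is $b_i$.
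If we must allocate everything without waste, then we cannot cut any good, and by symmetry agent~1 gets $a$.
If agent~1 gets nothing else, then they envy the bundle $\{b_1,b_2\}$, which contains their divisible good.
If agent~1 gets $b_2$, then agent~2 has the same complaint.
Finally, if agent~1 gets $\{a,b_1\}$, then the envy of agent~2 survives the removal of any single good.
Observe, though, that the difficulty disappears once we throw away $b_2$ and give $a$ to agent~1 and $b_1$ to agent~2.

\citet[Theorem~4.5]{BLL23} proved that for two agents one discarded good is always enough, even for EFXM.
They asked whether an almost complete non-wasteful allocation that is EFXM, or at least EFM, exists for any number of agents, and they pointed out that this is unclear already for three agents.
In this paper we show that it does.

\subsection{Our contribution}

We count a good as \emph{discarded} as soon as any part of it is left unallocated.
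In particular, shaving a crumb off a good costs as much as throwing the whole good away.

Our main result is that for $n\ge2$ agents there is always a non-wasteful EFXM allocation that discards at most $2n-3$ goods, no matter how many goods there are (Theorem~\ref{thm:main}).
For $n=2$ this is the bound of \citet{BLL23}.
For $n\geq 3$ we are not aware of any earlier bound that depends only on $n$, even for EFM.
If every agent values every good positively, then our bound becomes $n-1$.
The allocation has a simple form: no good is shared, and every agent receives whole goods and at most one fractional piece.
As a consequence, the theorem also holds for heterogeneous divisible goods (Corollary~\ref{cor:cake}).
We then observe that $\lfloor n/2\rfloor$ discarded goods can be necessary, even for EFM (Theorem~\ref{thm:lower}).
So the order of our bound is optimal, although we do not determine the leading constant.

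The proof has to overcome two obstacles.
The first is that an agent cannot be used as a parking place for goods that they do not value.
We deal with it through Hall's theorem: if many goods are unallocated, then there is a group of agents, each of whom can be offered a different unallocated good that nobody outside the group values.
This idea alone yields a result for indivisible goods and monotone valuations, namely an orientation that is envy-free up to any relevant good and discards at most $n-1$ goods (Theorem~\ref{thm:indivisible}).

The second obstacle is that valuations are discontinuous.
An agent who regards a good as indivisible ignores $99\%$ of it, but may envy $100\%$ of it.
Thus a sequence of better and better fair allocations can converge to an unfair one.
We enlarge the space of allocations by allowing infinitesimal cuts, we prove that the enlarged space contains a fair allocation that cannot be improved, and we show that such an allocation discards few goods.
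At the very end we use a matching argument to turn the infinitesimal cuts into real ones.
The proof is existential, and we do not claim a polynomial-time algorithm.

\subsection{Related Work}

The survey by \citet{Liu24} covers fair division with goods of both kinds.
When the agents agree on divisibility, \citet{Bei21} prove that EFM allocations always exist, and \citet{Li24} obtain partial EFXM allocations as limits of EFX allocations of finer and finer discretizations.
Under subjective divisibility the discontinuity described above blocks such a limit argument.
Besides their two-agent theorem, \citet{BLL23} prove that non-wastefulness is compatible with EF1M, a weakening of EFM, and they study maximin shares.

For indivisible goods, leaving some goods unallocated is known as EFX with charity \citep{CGH19}.
\citet{Chaudhury21} prove that $n-1$ unallocated goods suffice for monotone valuations, and \citet{Berger22} and \citet{Mahara24} improve this to $n-2$, the former for nice cancelable and the latter for monotone valuations.
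Some charity is unavoidable for submodular valuations \citep{Akrami26}.
These results allow agents to hold goods that they do not value, and they do not cover divisible goods.
We use the central step of \citet{Chaudhury21}, which passes minimal envied subsets along a cycle of agents and in turn builds on the envy-cycle elimination of \citet{Lipton04}.

Allocations of indivisible goods in which agents get only goods that are relevant to them are called orientations \citep{Christodoulou23}.
\citet{Deligkas24} prove that EF1 orientations exist for monotone valuations.
We borrow two devices from their proof: a new good is placed by looking only at the agents to whom it is relevant, and irrelevant goods are deleted from a bundle when it changes hands.
They also define envy-freeness up to any relevant good (EFXr) and show that complete EFXr orientations exist in some special cases, including multigraphs.
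\citet{Kanellopoulos25} study the complexity of orientations with minimum charity on graphs.
Finally, our Lemma~\ref{lem:perturb} is a linear form of the perturbation lemma of \citet{Alkan91}.

\section{Preliminaries}

We have a set $N=\{1,\dots,n\}$ of agents and a finite set $M$ of goods.
We write $S+g$ for $S\cup\{g\}$ and $S-g$ for $S\setminus\{g\}$.
Agent $i$ has a value $v_i(g)\ge0$ for every good $g$, and $v_i(S)=\sum_{g\in S}v_i(g)$ for $S\subseteq M$.

\paragraph{Relevant goods.}
A good $g$ is \emph{relevant} to agent $i$ if $v_i(g)>0$.
We denote by $A_i$ the set of goods relevant to $i$, and by $N_g$ the set of agents to whom $g$ is relevant.
For $G\subseteq M$ we let $N(G)=\bigcup_{g\in G}N_g$.
We assume that $N_g\neq\emptyset$ for every good $g$.

\paragraph{Subjective divisibility.}
We use the model of \citet{BLL23}.
Every agent $i$ has a set $D_i\subseteq A_i$ of goods that are \emph{divisible} for them, and regards all other goods as indivisible.
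A \emph{bundle} $B$ specifies a fraction $B(g)\in[0,1]$ of every good, and its value is
\[
v_i(B)=\sum_{g\in D_i}B(g)\,v_i(g)\;+\sum_{g\notin D_i,\;B(g)=1}v_i(g).
\]
The \emph{support} $\supp(B)$ is the set of goods with $B(g)>0$, and $B-g$ is the bundle $B$ without its piece of $g$.
An \emph{allocation} $X=(X_1,\dots,X_n)$ is a tuple of bundles with $\sum_iX_i(g)\le1$ for every good $g$.
It \emph{discards} $g$ if this inequality is strict.

\begin{definition}[Non-wasteful]
An allocation $X$ is non-wasteful if for every agent $i$ and every $g\in\supp(X_i)$ we have $g\in A_i$, and $g\in D_i$ whenever $X_i(g)<1$.
\end{definition}

\begin{definition}[EFM]
An allocation $X$ is EFM if for all $i,j\in N$ with $v_i(X_i)<v_i(X_j)$ we have $\supp(X_j)\cap D_i=\emptyset$ and $v_i(X_i)\ge v_i(X_j-g)$ for \emph{some} $g\in\supp(X_j)$.
\end{definition}

\begin{definition}[EFXM]
An allocation $X$ is EFXM if for all $i,j\in N$ with $v_i(X_i)<v_i(X_j)$ we have $\supp(X_j)\cap D_i=\emptyset$ and $v_i(X_i)\ge v_i(X_j-g)$ for \emph{every} $g\in\supp(X_j)\cap A_i$.
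\end{definition}

An envied bundle contains a good that is relevant to the envious agent, so EFXM implies EFM.
As in the original definition of EFX \citep{Caragiannis19}, we do not test the removal of goods with $v_i(g)=0$.
This exemption is necessary.

\begin{observation}
If the removal of irrelevant goods also had to eliminate envy, then no function of $n$ would bound the number of discarded goods, already for $n=2$.
\end{observation}
\begin{proof}
Take $k$ goods that both agents value at $1,2,4,\dots,2^{k-1}$, and for each agent $k$ private goods of value $1/(2k)$ that are irrelevant to the other agent.
All goods are indivisible.
If some common good is allocated, then the holder of the most valuable such good is envied, and so cannot hold any private good.
Hence either all common goods or all private goods of one agent are discarded.
\end{proof}

\section{EFXr orientations for monotone valuations}\label{sec:indivisible}

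We begin with the case where all goods are indivisible for everybody, which already shows how we avoid waste.
In this section only, $v_i$ is an arbitrary monotone set function, and $g$ is relevant to $i$ if $v_i(S+g)>v_i(S)$ for some set $S$.
A (partial) \emph{orientation} is a tuple of disjoint sets $X_i\subseteq A_i$.
It is \emph{EFXr} if $v_i(X_i)\ge v_i(X_j-h)$ for all $i,j\in N$ and all $h\in X_j\cap A_i$.

\begin{lemma}\label{lem:hall}
Let $P$ be a nonempty set of goods with $|P|\ge|N(P)|$.
Then there are a nonempty set $R\subseteq N$ and distinct goods $g_j\in P$, $j\in R$, such that $j\in N_{g_j}\subseteq R$ for every $j\in R$.
\end{lemma}
\begin{proof}
Let $G\subseteq P$ be inclusion-minimal among the nonempty sets with $|N(G)|\le|G|$.
Every nonempty proper subset $G'$ of $G$ has $|N(G')|>|G'|$.
Moreover, $|N(G)|\ge|G|$.
Indeed, for $|G|=1$ this holds because every good is relevant to somebody, and otherwise $|N(G)|\ge|N(G-g)|\ge|G|$ for any $g\in G$.
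By Hall's theorem, the goods of $G$ can be matched to distinct agents to whom they are relevant.
Since $|N(G)|=|G|$, this matching covers $R=N(G)$.
\end{proof}

\begin{theorem}\label{thm:indivisible}
When agents have monotone valuations, there is an EFXr orientation that leaves at most $n-1$ goods unallocated.
\end{theorem}
\begin{proof}
The empty orientation is EFXr.
Among all EFXr orientations, let $X$ maximize $\sum_iv_i(X_i)$ and, subject to this, the number of allocated goods.
Assume that at least $n$ goods are unallocated, and apply Lemma~\ref{lem:hall} to them to obtain $R$ and the goods $g_j$.
We say that agent $i$ envies a set $S$ if $v_i(S)>v_i(X_i)$.

Fix $j\in R$.
If no agent of $R$ envies $X_j+g_j$, then we can give $g_j$ to $j$.
The result is an EFXr orientation, because $g_j$ is relevant to $j$ and irrelevant to all agents outside $R$.
This contradicts the choice of $X$.
So there is an inclusion-minimal set $Z_j\subseteq X_j+g_j$ that is envied by some agent $k(j)\in R$, and minimality gives $Z_j\subseteq A_{k(j)}$.
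Furthermore, $v_i(Z_j-h)\le v_i(X_i)$ for every agent $i$ and every $h\in Z_j\cap A_i$.
For $i\in R$ this follows from minimality.
For $i\notin R$ we have $h\neq g_j$ and $v_i(Z_j-h)\le v_i(X_j-h)\le v_i(X_i)$.

The map $j\mapsto k(j)$ on $R$ has a cycle, possibly a loop.
For every $j$ on this cycle, replace the bundle of $k(j)$ by $Z_j$.
The new bundles are disjoint, since the goods $g_j$ are distinct.
We obtain an EFXr orientation in which the agents on the cycle gain and nobody loses, a contradiction.
\end{proof}

A linear number of unallocated goods can be necessary.
\citet{Akrami26} give a monotone instance with three agents that has no complete EFX allocation and in which every good is relevant to every agent.
In a disjoint union of $\lfloor n/3\rfloor$ copies of it, every EFXr orientation leaves a good of each copy unallocated.

\section{Non-wasteful EFXM allocations}

We now return to additive valuations with subjective divisibility.

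\begin{theorem}\label{thm:main}
Every instance with $n\ge2$ agents has a non-wasteful EFXM allocation that discards at most $2n-3$ goods.
If every good is relevant to every agent, then it discards at most $n-1$ goods.
In this allocation no good is shared between agents, and every agent receives at most one fractional piece.
\end{theorem}

The proof of Theorem~\ref{thm:indivisible} breaks down because a minimal envied set may contain divisible goods of several envious agents.
Then nobody can take it whole.
One of the envious agents can take it after cutting one of their own divisible goods, but this may bring an arbitrarily small gain, or none at all.
We first introduce the objects that let us handle this.

\subsection{Relaxed allocations}

For every real number $x$ we introduce a symbol $x^-$, to be read as ``slightly less than $x$'', and we call $x$ the \emph{real part} of both $x$ and $x^-$.
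We order these values by their real parts, and we break ties by $x^-<x$.
Similarly, a \emph{cut size} is either a number $r\in(0,1]$ or a symbol $r^+$ with $r\in[0,1)$.
We order cut sizes by their real parts, and we break ties by $r<r^+$.

A \emph{relaxed bundle} is either a set $S$ of goods, which we call a \emph{whole} bundle, or a triple $(S,d,c)$ with $d\in S$ and a cut size $c$, which we call a \emph{cut} bundle.
The latter stands for $S$ with a fraction $c$ of the \emph{cut good} $d$ thrown away.
In both cases the support is $S$.
A cut bundle is \emph{open} if $c$ has the form $r^+$.
We define
\[
v_i(S,d,c)=
\begin{cases}
v_i(S-d) & \text{if } d\notin D_i,\\
v_i(S)-r\,v_i(d) & \text{if } d\in D_i \text{ and } c=r,\\
\bigl(v_i(S)-r\,v_i(d)\bigr)^- & \text{if } d\in D_i \text{ and } c=r^+.
\end{cases}
\]
Adding or deleting a good other than $d$ changes only the set $S$, while deleting $d$ gives the whole bundle $S-d$.
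We write $B+g$ and $B-h$ for these operations.
A \emph{sub-bundle} of $B$ is obtained by any sequence of the following steps: delete a good, increase the cut size, or cut one good of a whole bundle.
None of these steps increases the value for any agent.

Agent $j$ \emph{can hold} $B$ if $\supp(B)\subseteq A_j$ and the cut good of $B$, if there is one, lies in $D_j$.
A \emph{relaxed allocation} $X$ gives every agent a relaxed bundle that they can hold, such that the supports are pairwise disjoint.
The \emph{level} of agent $i$ is $\lambda_i=v_i(X_i)$, and we write $u_i$ for its real part.
We call $i$ \emph{open} if $X_i$ is open, that is, if $\lambda_i=u_i^-$.
Agent $i$ \emph{envies} $B$ if $v_i(B)>\lambda_i$.

\begin{definition}
A relaxed bundle $B$ is \emph{safe} for agent $i$ if
\begin{enumerate}
\item $v_i(B)\le\lambda_i$ whenever $\supp(B)\cap D_i\ne\emptyset$, and
\item $v_i(B-h)\le\lambda_i$ for every $h\in\supp(B)\cap A_i$.
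\end{enumerate}
A relaxed allocation is \emph{fair} if each of its bundles is safe for every agent.
\end{definition}

The next observation is immediate from the definition, and we use it throughout.

\begin{observation}\label{obs:safe}
A bundle that $i$ does not envy is safe for $i$.
A bundle that is safe for $i$ remains safe if we pass to a sub-bundle, if we add a good that is irrelevant to $i$, or if the level of $i$ increases.
\end{observation}

We write $Y\succeq X$ if every agent has at least the same level in $Y$ as in $X$.
A fair relaxed allocation $X$ is \emph{maximal} if every fair $Y\succeq X$ has exactly the same levels as $X$.
Note that this depends only on the levels of $X$.

\subsection{Proof of Theorem~\ref{thm:main}}

We proceed in four steps.
A maximal fair relaxed allocation exists (Lemma~\ref{lem:exists}), it admits no expansion in the sense of Definition~\ref{def:expansion} (Lemma~\ref{lem:expansion}), and hence it loses few goods (Lemma~\ref{lem:count}).
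Finally, we remove the open cuts.

\begin{lemma}\label{lem:exists}
A maximal fair relaxed allocation exists.
\end{lemma}
\begin{proof}
Let $\sigma(X)=\sum_iu_i$, which is bounded by $\sum_iv_i(M)$.
Let $X^0$ be the empty allocation, which is fair.
Given $X^t$, choose a fair $X^{t+1}\succeq X^t$ with
\begin{equation}\label{eq:greedy}
\sigma(X^{t+1})\ \ge\ \sup\{\sigma(Y): Y\text{ is fair and }Y\succeq X^t\}-\frac1{t+1}.
\end{equation}
Consider a subsequence along which, for every agent, the support and the cut good (or the absence of one) do not change.
As the levels are non-decreasing, the cut size of every agent is non-increasing along it.
We define a limit $X^*$ as follows.
An agent whose bundle is eventually constant keeps this bundle.
For any other agent, the real parts of the cut sizes converge to some $r\in[0,1)$ without reaching it, and we give this agent the cut size $r^+$.

Fix agents $i,j$ and a good $h$ in the support of $X_j^*$.
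Along the subsequence, the values $v_i(X_j^t)$ are non-decreasing, and $v_i(X_j^*)$ is their least upper bound.
Indeed, either they eventually equal $v_i(X_j^*)$, or their real parts converge from below to some $x$ without reaching it and $v_i(X_j^*)=x^-$.
The same holds for $v_i(X_j^t-h)$ and $v_i(X_j^*-h)$.
In particular, $X^*\succeq X^t$ for all $t$.
Every value that must not exceed the level of $i$ in $X^t$ is therefore at most the level of $i$ in $X^*$, and so is the least upper bound of these values.
Hence $X^*$ is fair.

If $Y\succeq X^*$ is fair, then $Y\succeq X^t$ for all $t$, and \eqref{eq:greedy} gives $\sigma(Y)\le\sigma(X^*)$.
So the levels of $Y$ and $X^*$ have the same real parts.
Among all such $Y$, one with the fewest open agents is maximal.
\end{proof}

To change several cut sizes at once without creating envy, we need the following lemma.

\begin{lemma}\label{lem:perturb}
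Consider a bipartite graph that has a perfect matching and a positive weight $a_{is}$ on every edge $is$.
There are a perfect matching $\mu$ and positive numbers $\varepsilon_s$ such that
\[
a_{i\mu(i)}\,\varepsilon_{\mu(i)}\ \ge\ a_{is}\,\varepsilon_s\qquad\text{for every edge } is.
\]
The same statement holds with $\le$ in place of $\ge$.
\end{lemma}
\begin{proof}
Let $\mu$ be a perfect matching of maximum weight with respect to the weights $\ln a_{is}$.
By linear programming duality for the assignment problem, there are reals $y_i$ and $z_s$ with $y_i+z_s\ge\ln a_{is}$ on every edge and with equality on $\mu$.
For $\varepsilon_s=e^{-z_s}$ we get $a_{is}\varepsilon_s\le e^{y_i}=a_{i\mu(i)}\varepsilon_{\mu(i)}$.
For the second statement, apply the first one to the weights $1/a_{is}$ and take reciprocals.
\end{proof}

We now come to the core of the proof.

\begin{definition}\label{def:expansion}
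An \emph{expansion} of a fair relaxed allocation $X$ consists of a nonempty set $R\subseteq N$ and relaxed bundles $E_j$, $j\in R$, such that:
\begin{enumerate}
\item The supports of the bundles $E_j$ are pairwise disjoint, and $\supp(E_j)\cap\supp(X_i)=\emptyset$ for all $j\in R$ and $i\in N\setminus\{j\}$.
\item Every $E_j$ is safe for all agents outside $R$.
\item Every $E_j$ is envied by some agent of $R$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:expansion}
A fair relaxed allocation that has an expansion is not maximal.
\end{lemma}
\begin{proof}
Unless we say otherwise, envy and safety refer to the levels of $X$.
We first shrink every $E_j$ until somebody can take it.

\begin{claim}\label{cl:types}
For every $j\in R$ there are a sub-bundle $F_j$ of $E_j$ that is not open and a nonempty set $K_j\subseteq R$ of agents who can hold $F_j$, such that one of the following holds.
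\begin{description}
\item[Type 1.] $F_j$ is safe for all agents, and every $k\in K_j$ envies it.
\item[Type 2.] Every $k\in K_j$ is open and has $v_k(F_j)=u_k$. The bundle $F_j$ is safe for all agents outside $K_j$. Moreover, every $k\in K_j$ can hold a sub-bundle $F_j^k$ of $F_j$ that is safe for all agents and has $v_k(F_j^k)=\lambda_k$.
\item[Type 3.] No $k\in K_j$ is open, and each has $v_k(F_j)=u_k$. The bundle $F_j=(S,d,\rho)$ is cut and is safe for all agents. Moreover, for all sufficiently small $\eta>0$, the bundle $(S,d,\rho-\eta)$ is safe for all agents outside $K_j$.
\end{description}
\end{claim}

\begin{proof}[Proof of the Claim]
Delete goods from $E_j$ one at a time, for as long as the remaining bundle is envied by some agent of $R$.
Let $Z$ be the result, let $S=\supp(Z)$, and let $L\ne\emptyset$ be the set of agents of $R$ who envy $Z$.
By construction,
\begin{equation}\label{eq:minimal}
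\text{no agent of $R$ envies $Z-h$, for any $h\in S$.}
\end{equation}
Thus every deletion strictly lowers the value of $Z$ for every $i\in L$.
This means that $S\subseteq A_i$.
If $Z$ is cut, it also means that the cut good lies in $D_i$ and that the real part of the cut size is less than $1$.
In particular, every agent of $L$ can hold $Z$.

Let $L'=\{i\in L: S\cap D_i\ne\emptyset\}$.
The bundle $Z$ is safe for every agent outside $L'$.
For agents outside $R$ this holds because $Z$ is a sub-bundle of $E_j$, for agents of $R\setminus L$ because they do not envy it, and for agents of $L\setminus L'$ by \eqref{eq:minimal}.
We distinguish three cases.

\smallskip\noindent\textbf{Case 1: $L'$ is empty.}
Then $Z$ is whole, and $F_j=Z$ with $K_j=L$ is of Type~1.

\smallskip\noindent\textbf{Case 2: $L'$ is nonempty, and $v_i(Z)$ has real part $u_i$ for every $i\in L'$.}
Since the agents of $L'$ envy $Z$, they are all open, and $Z$ is not open.
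Let $F_j=Z$ and $K_j=L'$, and fix $k\in K_j$.
If $Z=(S,d,r)$ is cut, let $F_j^k=(S,d,r^+)$.
If $Z$ is whole, pick $d\in S\cap D_k$ and let $F_j^k=(S,d,0^+)$.
As a sub-bundle of $Z$, the bundle $F_j^k$ is safe for all agents outside $K_j$.
An agent $i\in K_j$ with $d\in D_i$, such as $k$, values it at $u_i^-=\lambda_i$.
An agent $i\in K_j$ with $d\notin D_i$ values it at $v_i(Z-d)$, and does not envy it by \eqref{eq:minimal}.
So we have Type~2.

\smallskip\noindent\textbf{Case 3: the real part of $v_\ell(Z)$ exceeds $u_\ell$ for some $\ell\in L'$.}
If $Z$ is cut, let $d$ be its cut good and let $r_0$ be the real part of its cut size.
If $Z$ is whole, pick $d\in S\cap D_\ell$ and let $r_0=0$.
In both cases $d\in D_\ell$.
For every $i\in R$ with $d\in D_i$ define
\[
\rho_i=\frac{v_i(S)-u_i}{v_i(d)},
\]
let $\rho$ be the largest of these numbers, and let $K$ be the set of agents who attain it.
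We have $\rho\ge\rho_\ell>r_0$.
By \eqref{eq:minimal} with $h=d$, we have $\rho_i\le1$ for all these agents, with strict inequality if $i$ is open.
Let $F_j=(S,d,\rho)$.
Every $k\in K$ has $v_k(F_j)=u_k$.
Also $k\in L$ because $\rho_k>r_0$, so $k$ can hold $F_j$.

For $\eta=0$ and for all sufficiently small $\eta>0$, the bundle $(S,d,\rho-\eta)$ is safe for every agent $i\notin K$.
Indeed, if $i\notin R$, then we use that it is a sub-bundle of $Z$ when $\rho-\eta>r_0$.
If $i\in R$ and $d\notin D_i$, then $i$ does not envy it by \eqref{eq:minimal}.
If $i\in R$ and $d\in D_i$, then its value is smaller than $u_i$ when $\rho-\eta>\rho_i$.

If no agent of $K$ is open, then nobody in $K$ envies $F_j$, and $K_j=K$ gives Type~3.
Otherwise $\rho<1$.
We let $K_j$ be the set of open agents of $K$, and we let $F_j^k=(S,d,\rho^+)$ for all $k\in K_j$.
The agents of $K\setminus K_j$ do not envy $F_j$, and the agents of $K_j$ value $F_j^k$ at exactly their level.
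So we have Type~2.
\end{proof}

Next we distribute these bundles.
Given a permutation $\pi$ of $R$, we say that $k\in R$ is \emph{served} if $k\in K_{\pi(k)}$.
We call $\pi$ \emph{feasible} if $\pi(k)=k$ for every agent $k\in R$ who is not served.
The identity is feasible, so we can fix a feasible $\pi$ that serves as many agents as possible.

Define $Y$ as follows.
A served agent $k$ gets $F^k_{\pi(k)}$ if $F_{\pi(k)}$ is of Type~2, and gets $F_{\pi(k)}$ otherwise.
Every other agent keeps their bundle from $X$.
The supports are disjoint by Point~1 of Definition~\ref{def:expansion} and the feasibility of $\pi$.
Every bundle of $Y$ is safe for all agents, and no level decreases.
Hence $Y$ is a fair relaxed allocation with $Y\succeq X$.
If some served agent gets a bundle of Type~1, then their level increases and we are done.
So we assume that this does not happen, which means that $Y$ has the same levels as $X$.

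\begin{claim}\label{cl:closed}
There is a nonempty set $Q$ of served agents such that $K_{\pi(k)}\subseteq Q$ for every $k\in Q$, and the bundles $F_{\pi(k)}$, $k\in Q$, are all of Type~2 or all of Type~3.
\end{claim}

\begin{proof}[Proof of the Claim]
Consider the directed graph on $R$ with an arc from $k$ to every agent of $K_{\pi(k)}$, and let $Q$ be a strongly connected component that no arc leaves.
Every vertex has an outgoing arc, so every vertex of $Q$ lies on a directed cycle, possibly a loop.
Suppose that some $k\in Q$ is not served, and take a cycle through $k$.
For every arc $pq$ of this cycle set $\pi'(q)=\pi(p)$, and let $\pi'$ agree with $\pi$ elsewhere.
Then $\pi'$ is a feasible permutation that serves the whole cycle and every agent served by $\pi$, which contradicts the choice of $\pi$.

So every $k\in Q$ belongs to $K_{\pi(k)}$, and $F_{\pi(k)}$ is of Type~2 if $k$ is open and of Type~3 if not.
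In both cases all agents of $K_{\pi(k)}$ are open or none is.
Therefore no arc inside $Q$ joins an open agent to one who is not open, and the claim follows from strong connectivity.
\end{proof}

Assume first that the bundles in Claim~\ref{cl:closed} are of Type~2.
We modify $Y$ by giving every $k\in Q$ the bundle $F_{\pi(k)}$ in place of $F^k_{\pi(k)}$.
The level of $k$ rises from $u_k^-$ to $u_k$.
The bundle $F_{\pi(k)}$ is safe for all agents outside $K_{\pi(k)}$.
Every $i\in K_{\pi(k)}$ belongs to $Q$ and values it at $u_i$, which is the new level of $i$.
So the new allocation is fair, and $X$ is not maximal.

Assume now that they are of Type~3, and write $F_s=(S_s,d_s,\rho_s)$ for $s\in\pi(Q)$.
Consider the bipartite graph between $Q$ and $\pi(Q)$ that has an edge $is$ of weight $v_i(d_s)>0$ whenever $i\in K_s$.
It has the perfect matching $\pi$, so the first statement of Lemma~\ref{lem:perturb} gives us $\mu$ and the numbers $\varepsilon_s$.
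For a small $t>0$, let $F_s'=(S_s,d_s,\rho_s-t\varepsilon_s)$, and modify $Y$ by giving every $i\in Q$ the bundle $F'_{\mu(i)}$.
Agent $i$ can hold this bundle, and their level rises to $u_i+t\,v_i(d_{\mu(i)})\,\varepsilon_{\mu(i)}$.
If $t$ is small enough, then $F'_s$ is safe for all agents outside $K_s$.
Every $i\in K_s$ belongs to $Q$ and values $F_s'$ at $u_i+t\,v_i(d_s)\,\varepsilon_s$, which is at most the new level of $i$.
Again the new allocation is fair, and $X$ is not maximal.
This concludes the proof of Lemma~\ref{lem:expansion}.
\end{proof}

For a relaxed allocation, let $P$ be the set of goods that lie in no support, let $T$ be the set of agents with a cut bundle, and let $W=N\setminus T$.

\begin{lemma}\label{lem:count}
Let $n\ge2$.
Every maximal fair relaxed allocation satisfies $|P|+|T|\le2n-3$.
If every good is relevant to every agent, then $|P|+|T|\le n-1$.
\end{lemma}
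\begin{proof}
We derive two properties of a maximal $X$ from Lemma~\ref{lem:expansion}.

\emph{(a) If $P\ne\emptyset$, then $|P|<|N(P)|$.}
Otherwise, Lemma~\ref{lem:hall} gives a set $R$ and goods $g_j$, and we let $E_j=X_j+g_j$ for $j\in R$.
Agent $j$ envies $E_j$, because $g_j$ is relevant to $j$.
The bundle $E_j$ is safe for the agents outside $R$, because $g_j$ is irrelevant to them.
As the goods $g_j\in P$ are distinct, this is an expansion.

\emph{(b) We cannot choose distinct goods $g_w\in P\cap A_w$ for all $w\in W$. In particular, $W\ne\emptyset$.}
Otherwise, let $R=N$, let $E_w=X_w+g_w$ for $w\in W$, and let $E_j$ be the whole bundle $\supp(X_j)$ for $j\in T$.
Every agent $j$ envies $E_j$, and there are no agents outside $R$, so this is an expansion.

If every good is relevant to every agent, then (b) says that $|P|<|W|=n-|T|$.
In general, (a) gives $|P|\le n-1$, which settles the case $|T|\le n-2$.
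By (b), the only other case is $W=\{w\}$ with no good of $P$ relevant to $w$.
Then $|N(P)|\le n-1$, so (a) gives $|P|\le n-2$, while $|T|=n-1$.
\end{proof}

To complete the proof of Theorem~\ref{thm:main}, it remains to get rid of the open cuts.
Let $X$ be a maximal fair relaxed allocation, let $O$ be its set of open agents, and write $X_s=(S_s,d_s,r_s^+)$ for $s\in O$.
Consider the bipartite graph between two copies of $O$ that has an edge $is$ of weight $v_i(d_s)$ whenever $d_s\in D_i$ and $v_i(X_s)=\lambda_i$.
The identity is a perfect matching.
By the second statement of Lemma~\ref{lem:perturb}, there are a perfect matching $\mu$ and positive numbers $\varepsilon_s$ with
\begin{equation}\label{eq:realize}
v_i(d_{\mu(i)})\,\varepsilon_{\mu(i)}\ \le\ v_i(d_s)\,\varepsilon_s\qquad\text{for every edge } is.
\end{equation}
Let $X'$ be obtained from $X$ by giving every $i\in O$ the bundle $X_{\mu(i)}$ with the goods outside $A_i$ deleted.
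Agent $i$ can hold this bundle and values it at $\lambda_i$.
So $X'$ is fair by Observation~\ref{obs:safe}, and it has the same levels as $X$.
Hence $X'$ is maximal too, and Lemma~\ref{lem:count} applies to it.

For a small $t>0$, let $X''$ be obtained from $X'$ by replacing every cut size $r_s^+$ by the number $r_s+t\varepsilon_s\in(0,1)$.
We check that $X''$ is fair.
Its bundles are sub-bundles of those of $X'$, so they are safe for the agents outside $O$, whose levels have not changed.
An agent $i\in O$ now has level $u_i-t\,v_i(d_{\mu(i)})\,\varepsilon_{\mu(i)}$.
Every safety inequality of $i$ in $X'$ has the form $y\le u_i^-$.
If the real part of $y$ is smaller than $u_i$, then the corresponding inequality holds in $X''$ for small $t$.
Otherwise $y=u_i^-$.
Then $y$ is the value for $i$ of a bundle obtained by deleting goods from some $X_s$ with $s\in O$, and $d_s\in D_i$ is not among the deleted goods.
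Since $X$ is fair, $\lambda_i=y\le v_i(X_s)\le\lambda_i$, so $is$ is an edge.
In $X''$ the value $y$ becomes $u_i-t\,v_i(d_s)\,\varepsilon_s$, which is at most the new level of $i$ by \eqref{eq:realize}.

No bundle of $X''$ is open, so we can read $X''$ as an ordinary allocation: $(S,d,r)$ consists of the goods in $S-d$ and a fraction $1-r$ of $d$.
This changes no value and can only shrink supports, so fairness implies EFXM.
The allocation is non-wasteful because every agent can hold their bundle, and it has the stated form because the supports are disjoint.
The discarded goods are the goods of $P$ and one cut good for each agent of $T$, so Lemma~\ref{lem:count} gives both bounds.
\qed

\subsection{Heterogeneous divisible goods}

\citet{BLL23} also consider the case where every good is an interval, and an agent for whom it is divisible values its pieces by a non-atomic measure.
Our theorem carries over to this setting.

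\begin{corollary}\label{cor:cake}
Theorem~\ref{thm:main} also holds when the divisible goods are heterogeneous.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} to the homogeneous instance in which every good has the same total values.
Suppose that some agent receives a fraction $\alpha\in(0,1)$ of a good $g$.
For finitely many non-atomic probability measures on an interval, there is a finite union of subintervals that has measure $\alpha$ under each of them \citep{Stromquist85}.
We give the agent such a piece with respect to the normalized measures of the agents for whom $g$ is divisible.
Nobody else receives any part of $g$, and all agents value all bundles exactly as before.
\end{proof}

\subsection{A lower bound}

Finally, we show that the number of discarded goods must grow linearly, by repeating the two-agent obstruction.

\begin{theorem}\label{thm:lower}
For every $n$ there is an instance with $n$ agents in which every non-wasteful EFM allocation discards at least $\lfloor n/2\rfloor$ goods.
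\end{theorem}
\begin{proof}
Form $\lfloor n/2\rfloor$ disjoint pairs of agents.
Each pair gets its own copy of the goods $a,b_1,b_2$ from the introduction, and these goods are irrelevant to all other agents.
In a non-wasteful allocation, every copy can only go to its own pair.
Suppose that no good of some copy is discarded, and call the agents of this pair 1 and~2.
Each of the three goods is divisible for at most one agent, so it is allocated whole.
By symmetry, agent~1 gets $a$.

If agent~1 gets $b_2$, then agent~2 has value at most $4$ and sees value at least $7$ in a bundle that meets $D_2$.
If agent~1 gets exactly $\{a\}$, then they have value $5$ and see value $6$ in a bundle that meets $D_1$.
If agent~1 gets exactly $\{a,b_1\}$, then agent~2 has value $2$ and sees value at least $4$ after the removal of either good.
In each case EFM is violated.
\end{proof}

\section{Discussion and Open Problems}

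We have shown that, under subjective divisibility, the conflict between EFXM and non-wastefulness can always be resolved by discarding a number of goods that depends only on the number of agents, and that this number is $\Theta(n)$ in the worst case.
Several questions remain.

The first is the exact bound, which for $n\ge2$ lies between $\lfloor n/2\rfloor$ and $2n-3$.
We were not able to prove the bound $n-1$ in the presence of irrelevant goods.
The difficulty is that a cut may be needed because of an agent who values none of the unallocated goods, so we have to count the cut goods and the unallocated goods separately.
When all values are positive, Theorem~\ref{thm:lower} does not apply, and fewer than $n-1$ goods may well suffice.
For EFXM, this case contains EFX with charity for additive valuations, while for EFM it might be considerably easier.

The second question is computational.
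For two agents, \citet{BLL23} give a polynomial-time algorithm, whereas our proof goes through a limit.
Can a non-wasteful EFM allocation that discards $O(n)$ goods be found in polynomial time?

Lastly, some of the goods that we count as discarded are only cut, and the remaining part goes to an agent.
Does a bound in terms of $n$ still hold if every good must be either fully allocated or thrown away entirely?

\end{document}
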